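\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Macroscopic uniqueness of optimal paths]{On the macroscopic uniqueness of optimal paths in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the passage times of first-passage percolation on $\Z^d$ have an atom, two points at distance $N$ are joined by exponentially many optimal paths. We show that these are macroscopically one path. For every $d\ge2$ and every useful distribution with finite moments, we prove the following: (1) the gaps between the edges common to all optimal paths obey a polynomial tail bound, and with high probability no gap is longer than $N^{1-c}$; (2) if the distribution has two atoms or an absolutely continuous part, then even the paths whose passage time is within $N^c$ of the optimum use a common edge in every stretch of length $N^{1-c}$; (3) for weights in $\{1,2\}$, the tail bound cannot be made superpolynomial. Nothing is assumed about the limit shape. The proof conditions on an optimal path and studies the passage times along it by an entropy argument.
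\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ and let $E^d$ be the set of non-oriented nearest-neighbour edges of $\Z^d$. In first-passage percolation, the edges carry independent non-negative passage times $(\tau_e)_{e\in E^d}$ with a common distribution function $F$. A path $\Gamma$ is a finite nearest-neighbour walk, and we set
$$t(\Gamma)=\sum_{e\in\Gamma}\tau_e,\qquad t(v,w)=\inf_{\Gamma:v\to w}t(\Gamma),$$
where edges are counted with multiplicity. An \emph{optimal path} from $v$ to $w$ is a self-avoiding path attaining the infimum, and $\mathbb O(v,w)$ is the set of these paths. Let $F^-$ be the bottom of the support of $F$, and let $p_c(d)$ and $\vec p_c(d)$ be the thresholds of bond percolation and oriented bond percolation.

\begin{Def}[\cite{BK}]
We call $F$ \emph{useful} if either $F^-=0$ and $F(0)<p_c(d)$, or $F^->0$ and $F(F^-)<\vec p_c(d)$.
\end{Def}

Throughout the paper we assume that
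\begin{equation}\label{standing}
\text{$F$ is useful and $\E[\tau_e^m]<\infty$ for every $m\in\N$.}
\end{equation}
Then $\mathbb O(v,w)$ is almost surely finite and non-empty. We fix $x\in\Z^d\setminus\{0\}$, write $N=|x|_1$, and study $\mathbb O(0,x)$. Constants never depend on $x$.

Nakajima \cite{Nak} proved that the number of optimal paths grows exponentially when $F$ has an atom, and that their intersection and their union both have mean size of order $N$. He suggested that all of them lie in a thin sausage, so that any one represents the rest. His estimates leave this open: they would allow two optimal paths to be disjoint over half of their length. We prove that the suggestion is correct in every dimension.

\subsection{Bubbles between pivotal edges}
An edge is \emph{pivotal} if it belongs to every path of $\mathbb O(0,x)$. Suppose that a vertex $v$ lies on two optimal paths. Following one up to $v$ and the other after $v$ takes time $t(0,x)$, so the resulting path contains every pivotal edge. Hence the same pivotal edges precede $v$ on both paths. It follows that all optimal paths cross the pivotal edges in the same order and direction.

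Deleting the pivotal edges thus cuts every optimal path into a sequence of pieces, and the endpoints of the $i$-th piece do not depend on the path. The $i$-th \emph{bubble} is the union of the $i$-th pieces of all optimal paths. Its \emph{length} $\ell_i$ is the largest number of edges in one of these pieces.

\begin{thm}\label{thm:bubble}
There exist $c,C>0$ such that for any $x\ne0$ and $n\in\N$,
$$\E\big[\sharp\{i:\ \ell_i\ge n\}\big]\le CNn^{-1-c}.$$
\end{thm}

Since the exponent is larger than one, the longest bubble is shorter than $N$ by a power.

\begin{cor}\label{cor}
There exist $c,C>0$ such that, with probability at least $1-CN^{-c}$, every bubble has length less than $N^{1-c}$ and there are at least $cN$ pivotal edges.
\end{cor}

The second assertion was conjectured after Corollary~1 of \cite{Nak}, which gives it with probability bounded away from zero.

\begin{remark}
The substance of Theorem~\ref{thm:bubble} is the case of purely atomic distributions, such as Bernoulli or geometric ones. If $F$ has a continuous part, long exact ties are excluded for a simpler reason; see the end of Section~\ref{sec:main}.
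\end{remark}

\subsection{Nearly optimal paths}
The next theorem says that leaving the sausage has a polynomially large price. It is of equal interest for continuous distributions, where the optimal path is unique and all its edges are pivotal. We need the condition
\begin{equation}\label{H}
\text{for some $\delta>0$, the laws of $\tau_e$ and $\tau_e+\delta$ are not mutually singular.}
\end{equation}
It holds if $F$ has two atoms or a non-zero absolutely continuous part. By a \emph{stretch} of a path we mean a sequence of consecutive edges.

\begin{thm}\label{thm:gap}
Suppose \eqref{H}. There exist $c,C>0$ such that for any $x\ne0$, $n\in\N$ and $s\ge0$, the following holds with probability at least $1-C(1+s)Nn^{-1-c}$. Every path $\pi$ from $0$ to $x$ with $t(\pi)\le t(0,x)+s$ contains a pivotal edge from each stretch of $n$ edges of each optimal path.
\end{thm}

In particular, one may take $s=N^{c'}$ and $n=\lceil N^{1-c'}\rceil$ for a small $c'>0$.

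\subsection{Existence of large bubbles}
The number $\mathrm{vol}_i$ of edges in the $i$-th bubble satisfies $\E\sum_i\mathrm{vol}_i\le CN$ by \cite[Theorem~4]{Nak}. The corresponding bound on the second moment fails.

\begin{thm}\label{thm:lower}
Suppose that $\tau_e\in\{1,2\}$. There exists $c>0$ such that for all large $N$,
$$\E\Big[\sum_i\mathrm{vol}_i^2\Big]\ge cN\log N.$$
\end{thm}

\begin{remark}
Since $\mathrm{vol}_i\le C\ell_i^d$, the exponent $1+c$ of Theorem~\ref{thm:bubble} cannot exceed $2d$ for these weights. So a power law is the right form of the bound. We do not determine the best exponent. For integer weights, the droplet picture of Fisher and Huse \cite{FH} suggests that the best $c$ is the fluctuation exponent, which would make the longest bubble of order $N^{3/4}$ when $d=2$.
\end{remark}

\subsection{Historical background and related works}
The model goes back to Hammersley and Welsh \cite{HW}. We refer to \cite{ADH} for a survey.

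\subsubsection{Multiplicity of optimal paths}
Earlier results mostly show that optimal paths are plentiful. Besides \cite{Nak}, Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} showed that, under arithmetic conditions on the atoms, the lengths of two optimal paths can differ by an amount of order $N$. Jacquet \cite{Jac} proved that all optimal paths cross any admissible local pattern linearly often. Zhang \cite{Zha} studied the number of optimal paths in the critical planar model. The first three works rest on the modification argument of van den Berg and Kesten \cite{BK}. Such an argument compares the probability of a long tie with that of a near tie up to a constant factor, but it does not show that either is small.

\subsubsection{Competition between distant paths}
Long detours of low cost are well understood in solvable planar models; see Ganguly and Hammond \cite{GH} for Brownian last-passage percolation. On $\Z^2$, Dembin, Elboim and Peled \cite{DEP} proved quantitative coalescence for absolutely continuous weights, under a mild hypothesis on the limit shape. Recent preprints \cite{OAI} announce the absence of planar bigeodesics for atomless weights, and the strict convexity of the planar limit shape for exponential weights. Results on planar fluctuations and curvature are also announced in an unrefereed draft, which we know only through the account in \cite{Spe}. All of this concerns $d=2$, and none of it is used here. We know of no earlier proof that the longest bubble is $o(N)$ for Bernoulli weights.

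\subsubsection{The method}
To exclude a tie, one has to show that the passage time of a path fluctuates \emph{while its competitors are held fixed}. We therefore condition on one optimal path and on all passage times off it. The randomness that remains along the path is a sequence of fair coins, subject to upper bounds on their sums over intervals. Proposition~\ref{prop:key} states that the sum over a stretch has polynomially large conditional variance.

If this variance stopped growing at some scale, a long and cheap detour would be present. Raising the passage time of a stretch would then make it much less likely to be followed by the optimal path, while hardly changing its conditional law. The logarithm of this likelihood would be widely spread. Since $\Z^d$ has polynomial growth, this cannot happen at most scales.

Several ingredients are borrowed. Lowering an edge to make it pivotal comes from \cite[Section~3]{Nak}. Lemma~\ref{lem:transfer} is a version of the greedy lattice animal bound \cite{CGGK}. Lemma~\ref{lem:lift} uses the standard monotonicity and log-concavity of height functions \cite{Hol,She}. Bounding entropy increments through polynomial growth is familiar from random walks; see \cite{BDKY}.

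\subsection{Notation and terminology}
\begin{itemize}
\item The constants $c,C$ depend only on $d$ and $F$ and may vary. Numbered constants are fixed.
\item $\Gamma[v,w]$ is the part of a self-avoiding path $\Gamma$ from $v$ to $w$, and $\sharp\Gamma$ is the number of edges of $\Gamma$.
\item $B_r=[-r,r]^d\cap\Z^d$. An edge lies in $B_r$ if both endpoints do.
\item $\theta_z$ is the shift of configurations, $(\theta_z\omega)_e=\omega_{z+e}$.
\item For a family $(\xi_e)$ and a finite set $A$, we write $\xi_A=(\xi_e)_{e\in A}$ and $\xi(A)=\sum_{e\in A}\xi_e$.
\end{itemize}

\section{Proof of Theorems~\ref{thm:bubble} and \ref{thm:gap}}\label{sec:main}
We use two known estimates. The first is \cite[Proposition~5.8]{Kes}. The second is the main theorem of \cite{Jac}, applied to a pattern consisting of one edge.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item There exist $c,C>0$ such that, for any $n$, with probability at least $1-Ce^{-cn}$ every self-avoiding path from $0$ with at least $n$ edges has passage time at least $cn$.
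\item Let $S$ be a Borel set with $\P(\tau_e\in S)>0$. There exist $c,C>0$, depending on $S$, such that for any $v,w$, with probability at least $1-Ce^{-c|v-w|_1}$ every path of $\mathbb O(v,w)$ has at least $c|v-w|_1$ edges with $\tau_e\in S$.
\end{enumerate}
\end{lem}

\subsection{Detours}
Order $E^d$ lexicographically by midpoints. We say that a path $\Gamma$ is \emph{better} than $\Gamma'$ if $t(\Gamma)<t(\Gamma')$, or if $t(\Gamma)=t(\Gamma')$ and the largest edge with different multiplicities in the two paths has the smaller one in $\Gamma$. This comparison is invariant under translations and additive under concatenation. Erasing a loop makes a path better. Thus almost surely one path $\gamma(v,w)\in\mathbb O(v,w)$ is better than all other paths from $v$ to $w$, and its subpaths have the same property. Put $\gamma=\gamma(0,x)$. By Lemma~\ref{lem:known}(1),
\begin{equation}\label{length}
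Z:=\E[\sharp\gamma+1]\le C+\sum_{n\ge1}\P(t(0,x)\ge cn)\le CN.
\end{equation}

\begin{Def}
Let $\Gamma=(v_0,\dots,v_n)$ be self-avoiding. A \emph{detour} of $\Gamma$ is a path $\rho$ from $v_i$ to $v_j$, with $i<j$, that shares no edge with $\Gamma$. It \emph{spans} the edges of $\Gamma[v_i,v_j]$, and its \emph{excess} is $t(\rho)-t(\Gamma[v_i,v_j])$.
\end{Def}

\begin{lem}\label{lem:detour}
A self-avoiding path $\Gamma$ from $0$ to $x$ equals $\gamma$ if and only if, for every detour of $\Gamma$, the spanned subpath is better than the detour. Moreover, every path $\pi$ from $0$ to $x$ contains a family of detours of $\gamma$, of total excess at most $t(\pi)-t(0,x)$, which span all the edges of $\gamma\setminus\pi$.
\end{lem}
\begin{proof}
The condition is clearly necessary. Assume it, and cut a path $\pi$ from $0$ to $x$ at its visits to the vertices of $\Gamma$. A piece from $v_i$ to $v_j$ with $i<j$ is an edge of $\Gamma$ or a detour. For each $k$, some piece has $i\le k<j$. Discard the pieces with $j\le i$ and replace each detour by the subpath that it spans. Each such operation is an improvement, and the resulting collection still covers $\Gamma$. Both assertions follow.
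\end{proof}

For a stretch $\sigma$ of $\gamma$, we define the cost of avoiding it by
$$\Delta(\sigma)=\inf\{t(\pi):\ \pi:0\to x\text{ uses no edge of }\sigma\}-t(0,x)\in[0,\infty].$$
If a detour of excess $s$ spans $\sigma$, then $\Delta(\sigma)\le s$.

\subsection{Coins}
In this section and the next we assume \eqref{H}, unless stated otherwise. Let $\nu$ be the minimum of the laws of $\tau_e$ and $\tau_e-\delta$. This measure is non-zero. Both $\nu$ and its translate by $\delta$ are dominated by the law of $\tau_e$, and hence so is their average. We may therefore write
$$\tau_e=a_e+b_e\xi_e,$$
where the triples $\omega_e=(a_e,b_e,\xi_e)$ are i.i.d., $a_e\ge0$, $b_e\in\{0,\delta\}$ with $\P(b_e=\delta)>0$, and the \emph{coin} $\xi_e$ is uniform on $\{0,1\}$ and independent of $(a_e,b_e)$. We call $e$ \emph{marked} if $b_e=\delta$, and \emph{raised} if in addition $\xi_e=1$.

The function $u\mapsto\P(e\text{ is raised}\mid\tau_e=u)$ is bounded away from zero on a set $S$ with $\P(\tau_e\in S)>0$. The path $\gamma(v,w)$ is a function of $\tau$, and given $\tau$ the edges are raised independently. So Lemma~\ref{lem:known}(2) and a binomial estimate give $c_1\in(0,1)$ such that
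\begin{equation}\label{raised}
\P\big(\gamma(v,w)\text{ has fewer than $c_1|v-w|_1$ raised edges}\big)\le Ce^{-c_1|v-w|_1}.
\end{equation}
We take $c_1$ small enough for Lemma~\ref{lem:known}(1) as well.

Let $\cG$ be generated by $\gamma$, all pairs $(a_e,b_e)$, and all coins except those of the marked edges of $\gamma$. Order these marked edges along $\gamma$. The passage times of the detours of $\gamma$ are $\cG$-measurable. By Lemma~\ref{lem:detour}, given $\cG$ the remaining coins are therefore uniformly distributed on a set of the form
\begin{equation}\label{poly}
\cP=\{\xi:\ \xi(J)\le c_J\text{ for every interval }J\},\qquad c_J\in\Z\cup\{\infty\}.
\end{equation}
Each constraint comes from a detour. Lowering a coin never leads out of $\cP$.

For a $\cG$-measurable set $A$ of marked edges of $\gamma$, let $\cG_A$ be generated by $\cG$ and the coins outside $A$. Given $\cG_A$, the vector $\xi_A$ is again uniform on a set of the form \eqref{poly}. We let
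$$V_A=\Var(\xi(A)\mid\cG_A)$$
be the variance under this uniform measure. The law of total variance gives
\begin{equation}\label{mono}
\E[V_{A'}\mid\cG_A]\le V_A\qquad\text{if }A'\subset A.
\end{equation}

\subsection{The environment seen from the path}
Define a probability measure on pairs $(\omega,z)$ by
$$\P^*(\mathcal E)=Z^{-1}\,\E\big[\sharp\{z\text{ vertex of }\gamma:\ (\omega,z)\in\mathcal E\}\big].$$
Under $\P^*$ we include $z$ in $\cG$. This does not change the conditional laws of the coins.

\begin{lem}\label{lem:transfer}
If an event $\mathcal E$ depends only on the edges in $B_R$, $R\ge1$, then
$$\P^*(\theta_z\omega\in\mathcal E)\le CR^d\,\P(\mathcal E)^{1/(2d)}.$$
\end{lem}
\begin{proof}
We may assume that $p=\P(\mathcal E)$ is small and positive. Put $\lambda=p^{-1/(2d)}$. Let $Y$ be the largest size of a set of vertices $z$ of $\gamma$ with $\theta_z\omega\in\mathcal E$ and with mutual $\ell^\infty$-distances larger than $2R$. The left-hand side is at most $(4R+1)^d\E[Y]/Z$.

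If $Y=k\ge1$ and $\sharp\gamma\le\lambda k$, these vertices can be listed as $z_1,\dots,z_k$ with $\sum_i|z_i-z_{i-1}|_1\le\lambda k$, where $z_0=0$. The number of such sequences is at most $e^k(\sum_{v\in\Z^d}e^{-|v|_1/\lambda})^k\le(C\lambda^d)^k$. By independence, this event has probability at most $(C\sqrt p)^k$. Hence
$$\E[Y]\le Z/\lambda+\sum_{k\ge1}k(C\sqrt p)^k\le CZp^{1/(2d)}.\qedhere$$
\end{proof}

Let $C_1=2d(\E\tau_e+1)$ and $C_2=C_1/c_1$.

\begin{Def}
A configuration is \emph{$L$-regular} if the following hold:
\begin{enumerate}
\item[(R1)] any two vertices of $B_L$ are joined inside $B_L$ in time at most $C_1L$;
\item[(R2)] every self-avoiding path in $B_{L^2}$ with $k\ge\sqrt L$ edges has passage time at least $c_1k$;
\item[(R3)] if $v,w\in B_L$ and $|v-w|_1\ge\sqrt L$, then $\gamma(v,w)$ has at least $c_1|v-w|_1$ raised edges.
\end{enumerate}
We write $\cR_L$ for the event that $\theta_z\omega$ is $L$-regular.
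\end{Def}

For large $L$, (R1) and (R2) imply that
\begin{equation}\label{confine}
\text{every optimal path between vertices of $B_L$ has at most $C_2L$ edges.}
\end{equation}
Indeed, the first $\lfloor C_2L\rfloor+1$ edges of a longer self-avoiding path would take time more than $C_1L$. In particular, regularity depends only on the edges in $B_{L^2}$. It fails with probability $O(L^{-m})$ for every $m$. This follows by union bounds from the moment assumption, Lemma~\ref{lem:known}(1) and \eqref{raised}, respectively. Lemma~\ref{lem:transfer} now gives
\begin{equation}\label{regular}
\P^*(\cR_L^c)\le CL^{-3}.
\end{equation}

\subsection{The variance estimate and its consequences}
For $i\ge0$, let $z_i$ be the first vertex of $\gamma[z,x]$ at $\ell^\infty$-distance $i$ from $z$, if there is one. For $i\le j$, let $A(i,j)$ be the set of marked edges of $\gamma[z_i,z_j]$.

\begin{prop}\label{prop:key}
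There exist $\alpha\in(0,1)$ and $L_0$ such that for any $x\ne0$ and $L\ge L_0$,
$$\P^*\big(z_L\text{ exists and }V_{A(0,L)}\le L^\alpha\big)\le L^{-1}.$$
\end{prop}

This is proved in Section~\ref{sec:key}. Here we derive the theorems from it, with the help of the following property of the sets \eqref{poly}. For $\xi,\xi'\in\{0,1\}^A$ with $A$ ordered, call $\xi'$ a \emph{$k$-lift} of $\xi$ if $\xi'(A)=\xi(A)+k$ and
\begin{equation}\label{lift}
0\le\xi'(J)-\xi(J)\le k\quad\text{for every initial segment $J$ of $A$.}
\end{equation}
Then \eqref{lift} also holds for every final segment.

\begin{lem}\label{lem:lift}
Let $\mu$ be the uniform measure on a non-empty subset of $\{0,1\}^n$ of the form \eqref{poly}. Let $A=\{1,\dots,p\}$ with $p\le n$, and suppose that $W=\Var_\mu(\xi(A))>0$. With a universal constant $C$, the following hold.
\begin{enumerate}
\item $\mu(\xi(A)=y)\le C/\sqrt W$ for every $y$.
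\item For any $k\in\N$, two copies of $\xi_A$ can be coupled so that the second is a $k$-lift of the first with probability at least $1-Ck/\sqrt W$.
\end{enumerate}
\end{lem}
\begin{proof}
Pass to the partial sums $S_i=\xi_1+\dots+\xi_i$. Let $g$ be the indicator of the set of $(s_0,\dots,s_n)\in\Z^{n+1}$ whose increments lie in the support of $\mu$. This set is defined by upper bounds on differences of coordinates. It is therefore closed under coordinatewise minima and maxima, and invariant under adding a constant. For a set $U\ni0$ of indices, let $g_U$ be the sum of $g$ over the coordinates outside $U$.

The four functions theorem \cite{AD} states that finitely supported non-negative functions on $\Z^m$ with $g_1(s)g_2(s')\le g_3(s\wedge s')g_4(s\vee s')$ for all $s,s'$ satisfy $\sum g_1\sum g_2\le\sum g_3\sum g_4$. It gives
\begin{equation}\label{lattice}
g_U(s)\,g_U(s')\le g_U(s\wedge s')\,g_U(s\vee s').
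\end{equation}

Let $m(y)=\mu(S_p=y)$. Apply \eqref{lattice} to $U=\{0,p\}$ and the points $(1,y+1)$ and $(0,y')$ with $y<y'$. We get $m(y)m(y')\le m(y+1)m(y'-1)$, so $m$ is log-concave and its support is an interval. Let $m^*=m(y^*)$ be its maximum and let $q=\lceil2/m^*\rceil$. Unimodality gives $m(y^*\pm q)\le1/q\le m^*/2$. By log-concavity, $m(y^*+j)\le m^*2^{-\lfloor|j|/q\rfloor}$. Thus $W\le Cm^*q^3\le C/(m^*)^2$, which is (1).

By unimodality again, the total variation distance between $S_p$ and $S_p+k$ is at most $km^*$. It remains to couple the conditional laws given $S_p=y$ and $S'_p=y+k$ so that $S_i\le S'_i\le S_i+k$ for all $i\le p$. Start with $U=\{0,p\}$ and add one index at a time. Suppose that the values on $U$ satisfy $s\le s'\le s+k$, and let $i\notin U$. By \eqref{lattice} for $U\cup\{i\}$, the conditional law of the $i$-th coordinate increases with the values on $U$ in the likelihood ratio order, and hence stochastically. Using the invariance under constants, we see that the conditional law of $S'_i$ lies stochastically between those of $S_i$ and $S_i+k$. Sampling $S_i$ and $S_i'$ at the same quantile preserves both inequalities.
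\end{proof}

Let $\sigma(z,n)$ be the stretch of the $n$ edges of $\gamma$ that follow $z$. An event involving it is understood to include its existence. Put $L(n)=\lfloor n/(2C_2)\rfloor$. For large $n$, \eqref{confine} and (R3) show that
\begin{equation}\label{contains}
\text{on $\cR_{L(n)}$, $\sigma(z,n)$ contains $\gamma[z,z_{L(n)}]$ and has at least $c_1L(n)$ raised edges.}
\end{equation}
In all the estimates below we may assume that $n$ is large. Let $\beta=\alpha/2$.

\begin{lem}\label{lem:avoid}
For any $n\in\N$ and $s\ge0$, $\ \P^*(\Delta(\sigma(z,n))\le s)\le C(1+s)n^{-\beta}$.
\end{lem}
\begin{proof}
Let $L=L(n)$ and $A=A(0,L)$. Given $\cG_A$, the passage times of the paths avoiding $\gamma[z,z_L]$ are fixed, whereas $t(0,x)$ equals a constant plus $\delta\xi(A)$. So $\Delta(\gamma[z,z_L])\le s$ confines $\xi(A)$ to at most $1+s/\delta$ values. If $V_A>L^\alpha$, this has conditional probability at most $C(1+s)L^{-\beta}$ by Lemma~\ref{lem:lift}(1). We conclude by \eqref{contains}, \eqref{regular} and Proposition~\ref{prop:key}.
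\end{proof}

We shall apply this lemma through the following observation.
\begin{equation}\label{many}
\parbox{0.85\textwidth}{If a detour of excess at most $s$ spans a given stretch of $r$ edges, then at least $r/2$ vertices $z'$ of that stretch satisfy $\Delta(\sigma(z',\lceil r/2\rceil))\le s$.}
\end{equation}
Long bubbles could still arise from chains of short detours. These are excluded by resampling. Call an edge of $\gamma$ \emph{firm} if every detour spanning it has excess at least $\delta$. By Lemma~\ref{lem:detour}, firm edges are pivotal.

\begin{lem}\label{lem:firm}
Let $\sigma$ be a $\cG$-measurable stretch of $\gamma$, and let $p>0$, $q\ge0$ and $k,r\in\N$. Let $\mathcal E$ be the event that $\sigma$ has at least $p$ raised edges and at most $q$ firm edges, and that every detour of excess less than $\delta$ spanning an edge of $\sigma$ spans at most $r$ edges. Given $\cG$, the probability of $\mathcal E$ is at most $((q+2kr)/p)^k$.
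\end{lem}
\begin{proof}
We may assume that $q+2kr<p$. Regard $\mathcal E$ as a subset of $\cP$. Given a point of $\mathcal E$, choose $k$ raised edges of $\sigma$ and lower their coins. The result lies in $\cP$. The chosen edges are now firm, because each detour spanning one of them has gained at least $\delta$ in excess. A non-firm edge of $\sigma$ which is at least $r$ steps from all chosen edges stays non-firm. So $\sigma$ now has at most $q+2kr$ firm edges, and the chosen edges are among them. Counting in two ways gives
$$\binom{\lceil p\rceil}{k}\,\sharp\mathcal E\le\binom{\lfloor q+2kr\rfloor}{k}\,\sharp\cP.\qedhere$$
\end{proof}

Let $\cN(n,s)$ be the event that some path $\pi$ from $0$ to $x$ with $t(\pi)\le t(0,x)+s$ contains no pivotal edge of $\sigma(z,n)$.

\begin{lem}\label{lem:N}
For any $n\in\N$ and $s\ge0$, $\ \P^*(\cN(n,s))\le C(1+s)n^{-\beta/(2+\beta)}$.
\end{lem}
\begin{proof}
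Let $r=\lceil n^{2/(2+\beta)}\rceil$. Let $\mathcal D$ be the event that a detour of excess at most $s+\delta$ spans more than $r$ edges, one of which is in $\sigma(z,n)$. On $\mathcal D$, \eqref{many} provides $r/2$ vertices $z'$ within $2n$ steps of $z$ along $\gamma$. Each $z'$ arises from at most $4n+1$ vertices $z$. So Lemma~\ref{lem:avoid} gives
$$\P^*(\mathcal D)\le C(1+s)nr^{-1-\beta}.$$
On $\cN(n,s)\setminus\mathcal D$, the firm edges of $\sigma(z,n)$ are avoided by $\pi$. By Lemma~\ref{lem:detour}, they are spanned by at most $s/\delta$ detours, each of which spans at most $r$ edges. Hence there are at most $rs/\delta$ of them. By \eqref{contains}, \eqref{regular} and Lemma~\ref{lem:firm} with $k=1$,
$$\P^*(\cN(n,s)\setminus\mathcal D)\le Cn^{-3}+C(1+s)r/n.$$
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $L=L(n)$ and $m=\lfloor L/2\rfloor$, and put
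$$X=\frac1m\,\sharp\{z\in\gamma:\ (\omega,z)\in\cN(m,s)\}+\sharp\{z\in\gamma:\ (\omega,z)\notin\cR_L\}.$$
By \eqref{length}, \eqref{regular} and Lemma~\ref{lem:N},
\begin{equation}\label{EX}
\E[X]\le C(1+s)Nn^{-1-c}.
\end{equation}
Suppose that $\pi$, with $t(\pi)\le t(0,x)+s$, contains no pivotal edge of some stretch of $n$ edges of $\Gamma\in\mathbb O(0,x)$. Extend the stretch in both directions, stopping just before a pivotal edge used by $\pi$ or at an end of $\Gamma$. Call the result $\Gamma[v,v']$. Then $\gamma[v,v']$ has the same pivotal edges as $\Gamma[v,v']$, and $\pi$ contains none of them.

If $\sharp\gamma[v,v']\ge2m$, then $\cN(m,s)$ holds at the first $m$ vertices of $\gamma[v,v']$. Otherwise $v'-v\in B_L$, although $\Gamma[v,v']$ is an optimal path with at least $n>C_2L$ edges. Then $\cR_L$ fails at $v$, by \eqref{confine}. In both cases the vertices of $\gamma[v,v']$ contribute at least $1$ to $X$. The theorem follows from \eqref{EX}.
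\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
Take $s=0$ and $\pi=\gamma$ in the preceding proof. Each bubble of length at least $n$ contributes at least $1$ to $X$, and different bubbles do so through different vertices. Under \eqref{H}, the theorem thus follows from \eqref{EX}.

Suppose that \eqref{H} fails. Then $F$ has at most one atom. A point mass is not useful, so the set $S$ of non-atoms has positive probability. Almost surely, every edge $e$ of $\gamma$ with $\tau_e\in S$ is pivotal, since a tie between paths using and avoiding $e$ determines $\tau_e$ from the other passage times. Now call an edge raised if $\tau_e\in S$. Then \eqref{raised}, \eqref{regular} and \eqref{contains} hold with the same proofs. They give $\P^*(\cN(n,0))\le Cn^{-3}$, and hence \eqref{EX} for $s=0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}
Suppose that the proposition is false. Then there is a sequence of triples $(x,L,\alpha)$, with $L\to\infty$ and $\alpha\to0$, along which the event
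$$\cB=\{z_L\text{ exists and }V_{A(0,L)}\le L^\alpha\}$$
satisfies $\P^*(\cB)>1/L$. All limits below are taken along this sequence. We work under $\Q=\P^*(\,\cdot\mid\cB)$, and in this section $\E$ denotes expectation under $\Q$.

The event $\cB$ is unaffected by any change of the coins in $A(0,L)$ that preserves $\gamma$. Hence, for $A\subset A(0,L)$, the conditional laws given $\cG_A$ are the same under $\Q$ as before. By \eqref{regular}, $\Q(\cR_L)\to1$.

We fix the constants
$$C_3=C_1+(1+\delta)C_2,\qquad M=10^4C_3,\qquad\varepsilon=\frac{c_1}{8M},$$
and a multiple $K$ of $8$ with $c_1K/8>M$.

\subsection{Two monotone quantities}
The first quantity measures the variance. For $A\subset A(0,L)$, put
$$\Phi(A)=\E\log(\varepsilon+V_A).$$
By \eqref{mono} and Jensen's inequality, $\Phi$ increases with $A$. Therefore
\begin{equation}\label{Phirange}
\log\varepsilon\le\Phi(A)\le\log(\varepsilon+L^\alpha).
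\end{equation}

The second quantity measures how well the environment predicts the path. Let $\eta_i$ be $\gamma[z,z_i]$ translated to start at the origin. Let $\omega^{(j)}$ be the restriction of $\theta_z\omega$ to the edges in $B_j$. For $0\le i\le j\le L$ and an event $\mathcal E$, define
\begin{equation}\label{density}
f_{i,j}(\eta,w;\mathcal E)=\frac1{Z\,\P^*(\cB)}\sum_{z\in\Z^d}\P\big(z\in\gamma,\ (\omega,z)\in\cB\cap\mathcal E,\ \eta_i=\eta\ \big|\ \omega^{(j)}=w\big).
\end{equation}
Here the conditional probability is the integral over the edges not in $z+B_j$, so it is defined for every $w$. We omit $\mathcal E$ when it is the sure event.

Then $f_{i,j}$ is the density of the $\Q$-law of $(\eta_i,\omega^{(j)})$ with respect to the product of counting measure and $\P$. The ratio $f_{i,j}(\,\cdot\,;\mathcal E)/f_{i,j}$ is a version of $\Q(\mathcal E\mid\eta_i,\omega^{(j)})$. Put
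$$Y_{i,j}=\log f_{i,j}(\eta_i,\omega^{(j)}),\qquad h(i,j)=\E Y_{i,j}.$$

\begin{lem}\label{lem:entropy}
We have $|h(i,j)|\le C\log L$, and $h(i,j)$ is non-decreasing in $j$. Moreover, for $i\le j\le i'\le j'$,
\begin{equation}\label{absG}
\E|Y_{i',j'}-Y_{i,j}|\le2h(i,j')-h(i,j)-h(i',j')+2.
\end{equation}
\end{lem}
\begin{proof}
The function $f_{0,j}$ is the density of $\omega^{(j)}$, so the event $\{f_{0,j}>u\}$ has $\P$-probability at most $1/u$. Since $\Q\le L\,\P^*$, Lemma~\ref{lem:transfer} gives
$$\Q(Y_{0,j}>\log u)\le CL^{d+1}u^{-1/(2d)}.$$
Together with $\E e^{-Y_{0,j}}\le1$, this yields $\E|Y_{0,j}|\le C\log L$.

Next, $Y_{i,j}$ is non-increasing in $i$, because $\eta_i$ is a function of $\eta_{i+1}$. The mean of $Y_{0,j}-Y_{i,j}$ is the conditional entropy of $\eta_i$ given $\omega^{(j)}$. The path $\eta_i$ is the best path in $B_i$ between its endpoints, so it is determined by $\omega^{(j)}$ and its last vertex. This entropy is thus at most $d\log(2L+1)$, which proves the first assertion.

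Finally, $X=Y_{i,j'}-Y_{i,j}$ is the logarithm of a ratio of probability densities, and $\E e^{-X}\le1$. Hence $\E X\ge0$ and $\E|X|\le\E X+2$. Since $Y_{i,j'}\ge Y_{i',j'}$, the triangle inequality gives \eqref{absG}.
\end{proof}

\subsection{Choice of a scale and a position}
Given a scale $\ell$ and an integer $r\in I:=[L/4,3L/4]\cap\Z$, put $D=K\ell/8$ and
\begin{align*}
A_0&=A(r-4D,\,r+4D),& A_1&=A(r-\ell,\,r),\\
A_2&=A(r,\,r+\ell),& A_3&=A(r+3D,\,r+3D+\ell).
\end{align*}
The sets $A_1,A_2,A_3$ are disjoint subsets of $A_0$ and appear in this order along $\gamma$. Define
$$G=Y_{r+D,\,r+2D}-Y_{r-2D,\,r-D}.$$
Call $\gamma[z_i,z_{i+\ell}]$ \emph{short} if the sum of $1+\delta+a_e$ over its edges is at most $M\ell$. A short stretch has fewer than $D$ edges. Its passage time is less than $c_1D$, whatever its coins are. Let $\cS\in\cG$ be the event that the stretches with $i=r$ and $i=r+3D$ are both short.

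\begin{lem}\label{lem:choice}
There is a constant $H$ such that, for large $L$, we can choose deterministic $\ell\in[\sqrt L,L^{3/4}]$ and $r\in I$ with
$$\sum_{i=1}^3\big(\Phi(A_0)-\Phi(A_i)\big)\to0,\qquad\E|G|\le H,\qquad\Q(\cS)\ge0.99.$$
\end{lem}
\begin{proof}
Let $\bar\Phi(n)$ and $\bar h(n)$ be the averages of $\Phi(A(i,i+n))$ and $h(i,i+n)$ over $i\in I$. Both are non-decreasing in $n$. Consider the scales $\ell=\lceil\sqrt L\rceil K^j$ with $0\le j<\log L/(5\log K)$. Over these scales, the increments $\bar\Phi(K\ell)-\bar\Phi(\ell)$ add up to $o(\log L)$, by \eqref{Phirange}. The increments $\bar h(4D)-\bar h(D)$ add up to at most $C\log L$, by Lemma~\ref{lem:entropy}. We can therefore choose $\ell$ with
$$\bar\Phi(K\ell)-\bar\Phi(\ell)\to0,\qquad\bar h(4D)-\bar h(D)\le C.$$
Shifting the range $I$ by at most $4D$ changes these averages by $O(D\log L/L)=o(1)$. So the average over $r\in I$ of the sum in the statement tends to $0$. By \eqref{absG}, the average of $\E|G|$ is bounded.

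On $\cR_L$, the sum of $1+\delta+a_e$ over $\gamma[z,z_L]$ is at most $C_3L$. Each edge belongs to $\gamma[z_i,z_{i+\ell}]$ for at most $\ell$ values of $i$, so at most $C_3L/M$ of these stretches are not short. Thus the average of $\Q(\cS^c)$ is at most $10^{-3}$ for large $L$.

The three quantities that we have averaged are non-negative. By Markov's inequality, there is an $r$ at which each is at most ten times its average.
\end{proof}

We fix these $\ell$ and $r$, and write $v=V_{A_0}$. A coin equal to $1$ can always be lowered, so $V_{\{e\}}=1/4$ whenever $e$ is a raised edge of $\gamma$. By \eqref{mono}, $v\ge\Q(\xi_e=1\mid\cG_{A_0})/4$ for each $e\in A_2$. Summing over $e$ and using (R3), we get on $\cS$
$$v\ge\frac{\E[\xi(A_2)\mid\cG_{A_0}]}{4M\ell}\ge2\varepsilon\,\Q(\cR_L\mid\cG_{A_0}).$$
Hence the event $\cS'=\cS\cap\{v\ge\varepsilon\}$, which belongs to $\cG_{A_0}$, satisfies
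\begin{equation}\label{Sprime}
\Q(\cS')\ge0.99-o(1).
\end{equation}

\subsection{A long and cheap detour}
The variance does not grow between the scales $\ell$ and $K\ell$. We first deduce that the sums over $A_1$ and $A_2$ fluctuate widely once $A_3$ is free to compensate for them. For $i=1,2$, let
$$W_i=\Var\big(\xi(A_i)\mid\cG_{A_i\cup A_3}\big).$$

\begin{lem}\label{lem:wide}
On $\cS'$, $W_i/v\to\infty$ in probability for $i=1,2$.
\end{lem}
\begin{proof}
Write $\mathcal H=\cG_{A_i\cup A_3}$ and
$$V=V_{A_i\cup A_3},\qquad V'=\E[V_{A_i}\mid\mathcal H],\qquad V''=\E[V_{A_3}\mid\mathcal H].$$
Let $X$ be any of these three variables, and put $R=(\varepsilon+X)/(\varepsilon+v)$. By \eqref{mono}, $\E R\le1$. By Jensen's inequality and Lemma~\ref{lem:choice}, $\E\log R\ge-o(1)$. Thus $\E[R-1-\log R]\to0$, and $R\to1$ in probability. Consequently $V/v$, $V'/v$ and $V''/v$ tend to $1$ in probability on $\cS'$.

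Now condition on $\mathcal H$. Let $y=\xi(A_i)$ and $y'=\xi(A_3)$. The variances of $\E[y+y'\mid\xi_{A_i}]$ and $\E[y+y'\mid\xi_{A_3}]$ are $V-V''$ and $V-V'$. The standard deviation of $y'$ is at most $\sqrt{W_i}+\sqrt V$. By the Cauchy--Schwarz inequality,
\begin{align*}
V&=\Cov(y+y',y)+\Cov(y+y',y')\\
&\le\sqrt{V-V''}\,\sqrt{W_i}+\sqrt{V-V'}\,\big(\sqrt{W_i}+\sqrt V\big).
\end{align*}
Dividing by $v$ proves the lemma.
\end{proof}

Let $k=\max\{1,\lceil\lambda\sqrt v\rceil\}$, where $\lambda\to\infty$ is deterministic. This integer is $\cG_{A_0}$-measurable. If $\lambda$ grows slowly enough, Lemma~\ref{lem:wide} and the bound $v\ge\varepsilon$ give
\begin{equation}\label{k}
\frac{V_{A_1\cup A_3}}{k^2}\to0,\qquad\frac{k+1}{\sqrt{W_1}}\to0,\qquad\frac{k+1}{\sqrt{W_2}}\to0\qquad\text{in probability on $\cS'$.}
\end{equation}
From now on, $\Delta$ stands for $\Delta(\gamma[z_r,z_{r+\ell}])$, the cost of avoiding the stretch that carries $A_2$.

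\begin{lem}\label{lem:cheap}
$\Q(\cS'\cap\{\Delta>k\delta\})\to0$.
\end{lem}
\begin{proof}
Condition on $\cG_{A_1\cup A_3}$. For a possible value $\xi$ of the coins on $A_1$, let $\cP(\xi)$ be the set of compatible values of the coins on $A_3$. Given $\xi$, these coins are uniform on $\cP(\xi)$. Take a coupling $(\xi,\xi')$ from Lemma~\ref{lem:lift}(2), and suppose that $\xi'$ is a $k$-lift of $\xi$.

Both $\xi$ and $\xi'$ satisfy the constraints which do not involve $A_3$. A constraint involving $A_3$ meets $A_1$ in a final segment, so $\cP(\xi')\subset\cP(\xi)$. If $\zeta\in\cP(\xi)\setminus\cP(\xi')$, then $(\xi',\zeta)$ violates a constraint involving both $A_1$ and $A_3$. The corresponding detour spans $\gamma[z_r,z_{r+\ell}]$. Its excess is at most $0$ for $(\xi',\zeta)$, and so at most $k\delta$ for $(\xi,\zeta)$. Thus $\Delta\le k\delta$ in the configuration $(\xi,\zeta)$.

Extend the coupling by choosing $\zeta$ and $\zeta'$ uniformly in $\cP(\xi)$ and $\cP(\xi')$. Because of the inclusion, we can arrange that $\zeta'=\zeta$ whenever $\xi'$ is a $k$-lift of $\xi$ and $\zeta\in\cP(\xi')$. On this event the total sums of $(\xi,\zeta)$ and $(\xi',\zeta')$ differ by $k$. These sums have the same law, with variance $V_{A_1\cup A_3}$, so Chebyshev's inequality bounds the probability of the event by $4V_{A_1\cup A_3}/k^2$. Therefore
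$$\Q(\Delta>k\delta\mid\cG_{A_1\cup A_3})\le\frac{4V_{A_1\cup A_3}}{k^2}+\frac{Ck}{\sqrt{W_1}},$$
and \eqref{k} completes the proof.
\end{proof}

\subsection{Raising the middle stretch}
Sample the data of $\cG_{A_2\cup A_3}$ under $\Q$. Couple two copies of the coins on $A_2$ by Lemma~\ref{lem:lift}(2), with $k+1$ in place of $k$ (arbitrarily if $W_2=0$). Complete each copy by sampling the coins on $A_3$ from their conditional law. We obtain two pairs $(\omega,z)$ and $(\omega',z)$, both of law $\Q$, which share $\gamma$, $k$ and $\cS'$. Let $G$ and $G'$ be their values of $G$.

Let $\mathcal L$ be the event that $\cS'$ holds, that $(\omega,z)\in\cR_L$, and that the second copy on $A_2$ is a $(k+1)$-lift of the first. By \eqref{k}, the probability of $\cS'\setminus\mathcal L$ tends to $0$.

Write $f=f_{r+D,r+2D}$ and $\eta=\eta_{r+D}$. Let $w$ and $w'$ be the restrictions of $\theta_z\omega$ and $\theta_z\omega'$ to $B_{r+2D}$. On $\cS$, no edge of $A_3$ lies in $z+B_{r+2D}$, so $w$ and $w'$ differ only in the coins of $A_2-z$. Also, no edge of $A_2$ lies in $z+B_{r-D}$, so $Y_{r-2D,r-D}$ is the same for both pairs. Hence
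\begin{equation}\label{GG}
G'-G=\log\frac{f(\eta,w')}{f(\eta,w)}\qquad\text{on }\cS.
\end{equation}

\begin{lem}\label{lem:drop}
On $\mathcal L$, we have $f(\eta,w')\le f(\eta,w;\{\Delta>u\})$ for $u=k\delta$.
\end{lem}
\begin{proof}
We fix an outcome in $\mathcal L$ and compare the integrands in \eqref{density}. Take any $\tilde z\in\Z^d$ and any configuration on the edges not in $\tilde z+B_{r+2D}$. Fill this box with $w$ and with $w'$ to obtain $\tilde\omega$ and $\tilde\omega'$.

Suppose that $(\tilde\omega',\tilde z)$ contributes to $f(\eta,w')$. This means that the best path $\tilde\gamma$ from $0$ to $x$ in $\tilde\omega'$ follows $\tilde z+\eta$, and that $\cB$ holds. Let $\sigma$ be the translate of $\gamma[z_r,z_{r+\ell}]$ by $\tilde z-z$. It is a stretch of $\tilde\gamma$, and the two configurations differ only in its coins.

We claim that $\tilde\gamma$ is also the best path in $\tilde\omega$. We check the condition of Lemma~\ref{lem:detour} for a detour $\rho$ of $\tilde\gamma$. Note that $t(\rho)$ is the same in the two configurations.

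If at least one endpoint of $\rho$ is not on $\sigma$, the spanned subpath meets $\sigma$ in an initial or a final segment, possibly empty. By \eqref{lift}, its passage time in $\tilde\omega$ is at most that in $\tilde\omega'$. So it is still better than $\rho$.

If both endpoints are on $\sigma$ and $\rho$ stays in $\tilde z+B_{r+2D}$, the comparison depends only on $w$. After translation it is a comparison in $\omega$ between a subpath of $\gamma$ and another path with the same endpoints. So the spanned subpath is better.

If both endpoints are on $\sigma$ and $\rho$ leaves $\tilde z+B_{r+2D}$, then $\rho$ first crosses from $\tilde z+B_{r+D}$ to the boundary of the larger box. By (R2) for $\theta_z\omega$, this takes time at least $c_1D$. Since $\sigma$ is short, the spanned subpath takes less. The claim follows.

Thus $\tilde\omega$ and $\tilde\omega'$ have the same best path, and they differ only in coins belonging to its set $A(0,L)$. Hence $(\tilde\omega,\tilde z)\in\cB$. A path from $0$ to $x$ avoiding $\sigma$ has the same passage time in both configurations, while $\tilde\gamma$ is faster by $(k+1)\delta$ in $\tilde\omega$. So $\Delta\ge(k+1)\delta$ for $(\tilde\omega,\tilde z)$, and this pair contributes to $f(\eta,w;\{\Delta>u\})$.
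\end{proof}

We now reach a contradiction. Let
$$U=\frac{f(\eta,w;\{\Delta>u\})}{f(\eta,w)}\bigg|_{u=\Delta(\omega,z)}.$$
Then $1-U$ is a conditional distribution function of $\Delta$ evaluated at $\Delta$ itself, so $\Q(U>1/2)\le1/2$. By \eqref{GG} and Lemma~\ref{lem:drop},
$$G'\le G\ \text{ on }\mathcal L,\qquad G'\le G-\log2\ \text{ on }\mathcal L\cap\{\Delta\le k\delta\}\cap\{U\le1/2\}.$$
By \eqref{Sprime} and Lemma~\ref{lem:cheap}, the last event has probability at least $0.49-o(1)$. By Lemma~\ref{lem:choice}, $\Q(|G|>10H)\le0.1$.

Let $\psi$ be the truncation of a real number to $[-10H-1,10H+1]$. Given $\cS'$, the variables $G$ and $G'$ have the same law. Therefore
$$0=\E\big[\mathbf 1_{\cS'}\big(\psi(G)-\psi(G')\big)\big]\ge(0.39-o(1))\log2-(20H+2)\,o(1).$$
This is impossible for large $L$, and Proposition~\ref{prop:key} is proved.\qed

\section{Proof of Theorem~\ref{thm:lower}}
Here $T=t(0,x)$ depends on finitely many edges. Let $D_eT\in\{0,1\}$ be the change in $T$ when $\tau_e$ goes from $1$ to $2$, and let $\kappa=\Var(\tau_e)>0$. Expand $T$ in the orthonormal Fourier--Walsh basis, with coefficients $\hat T(S)$. Then
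\begin{align*}
m_1&:=\sum_S|S|\,\hat T(S)^2=\kappa\sum_e\P(D_eT=1),\\
m_2&:=\sum_S|S|(|S|-1)\,\hat T(S)^2=\kappa^2\sum_{e\ne e'}\P(D_eD_{e'}T\ne0).
\end{align*}
An edge of weight $2$ on an optimal path has $D_eT=1$, so $m_1\ge cN$ for large $N$ by Lemma~\ref{lem:known}(2). An edge of weight $1$ with $D_eT=1$ is pivotal, and $D_eT$ is independent of $\tau_e$, so $m_1\le CN$.

By the theorem of Benjamini, Kalai and Schramm \cite{BKS}, as extended in \cite{DHS}, $\Var T\le CN/\log N$. The Cauchy--Schwarz inequality gives $m_1^2\le(m_1+m_2)\Var T$. Hence $m_2\ge cN\log N$ for large $N$.

It remains to show that $m_2\le C\,\E\sum_i\mathrm{vol}_i^2$. Since $D_eD_{e'}T$ is independent of $(\tau_e,\tau_{e'})$, it suffices to prove the following: if $D_eD_{e'}T\ne0$, then $e$ and $e'$ lie in one bubble for some value of $(\tau_e,\tau_{e'})$. Write $T_{ab}$ for the value of $T$ when $(\tau_e,\tau_{e'})=(a,b)$. As the weights are positive, distinct bubbles are disjoint, and an optimal path can be chosen freely within each bubble.

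If $D_eD_{e'}T=1$, then $T_{11}=T_{12}=T_{21}=T_{22}-1$. For the value $(1,1)$, neither edge is pivotal, but every optimal path uses at least one of them. So they lie in one bubble.

If $D_eD_{e'}T=-1$, then $T_{12}=T_{21}=T_{22}=T_{11}+1$. An optimal path for $(1,1)$ uses both edges, and an optimal path for $(2,2)$ uses neither. Both paths are optimal for $(2,1)$. If $e$ and $e'$ were in different bubbles for $(2,1)$, some optimal path would use $e$ but not $e'$. This would give $T_{12}\le T_{21}-1$, which is false.\qed

\section{Proof of Corollary~\ref{cor}}
We may assume that $N$ is large. The first assertion follows from Theorem~\ref{thm:bubble} with $n=\lceil N^{1-c}\rceil$ and $c$ small. If \eqref{H} fails, the second follows from Lemma~\ref{lem:known}(2), since the edges of $\gamma$ whose weights are not atoms are pivotal.

Suppose \eqref{H}, and let $r=\lceil N^{1-\beta/4}\rceil$. By \eqref{many}, \eqref{length} and Lemma~\ref{lem:avoid}, the probability that a detour of excess less than $\delta$ spans more than $r$ edges is at most $CNr^{-1-\beta}\le CN^{-\beta/2}$. Apply Lemma~\ref{lem:firm} to $\sigma=\gamma$ with
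$$p=c_1N,\qquad q=c_1N/4,\qquad k=\lfloor c_1N/(8r)\rfloor.$$
Together with \eqref{raised}, it gives
$$\P(\gamma\text{ has at most $c_1N/4$ firm edges})\le CN^{-\beta/2}+Ce^{-c_1N}+2^{-k}\le CN^{-\beta/2}.$$
Firm edges are pivotal, so the proof is complete.\qed

\end{document}
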